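\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title{Sums of three squares with prescribed terms of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive semidefinite real polynomial of degree $d$ in two variables becomes a sum of three squares of rational functions after an arbitrarily small change of its terms of degree $<d/2$. We determine the optimal degree of the perturbation for all $d\geq 8$. For a general polynomial, it is $d/2-3$. We obtain similar results for sums of four squares in three variables, and we extend the density of sums of three squares from the plane to all smooth projective real surfaces.
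\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Sums of squares}
Let $d$ be even, let $P_d\subset\R[x_1,x_2]_{\leq d}$ be the cone of positive semidefinite polynomials, and let $Q_d\subset P_d$ be the set of sums of three squares. Throughout, squares are squares of rational functions. Hilbert proved that four squares suffice for every element of $P_d$, and that $Q_d=P_d$ if $d\leq 4$. When $d\geq 6$, one has $Q_d\neq P_d$ (Cassels--Ellison--Pfister \cite{CEP}), and $Q_d$ even lies in a countable union of proper algebraic subsets (Colliot-Th\'el\`ene \cite{CT}). Benoist \cite[Theorem 0.1]{Be1} showed that $Q_d$ is nevertheless dense in $P_d$.

His argument perturbs all the coefficients of a given $f\in P_d$. We show that the terms of degree $\geq d/2$, about three quarters of them, may be left untouched, however degenerate $f$ is.

\begin{thm}\label{main}
Let $d\geq 6$ be even, and let $m$ be the largest even integer $<d/2$.
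\begin{enumerate}
\item[(i)] Every $f\in P_d$ is a limit of polynomials $f+g\in Q_d$ with $\deg g\leq m$.
\item[(ii)] If $d\geq 8$, this is false with $m-1$ in place of $m$.
\end{enumerate}
\end{thm}

We do not know whether the value $m=2$ can be lowered when $d=6$. For general polynomials, the answer is slightly smaller, and is sharp in every degree.

\begin{thm}\label{general}
Let $d\geq 6$ be even.
\begin{enumerate}
\item[(i)] Every $f\in P_d$ outside a proper algebraic subset is a limit of polynomials $f+g\in Q_d$ with $\deg g\leq d/2-3$.
\item[(ii)] Let $V\subset \R[x_1,x_2]_{\leq d}$ be a linear subspace of dimension smaller than $\dim\R[x_1,x_2]_{\leq d/2-3}$. For almost every $f\in P_d$, some neighbourhood of $f$ in $f+V$ does not meet $Q_d$.
\end{enumerate}
\end{thm}

For instance, a general positive sextic becomes a sum of three squares after adding suitable arbitrarily small constants.

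\subsection{Strategy of the proof}
As in \cite{CT,Be1}, we view $Q_d$ as a union of real Noether--Lefschetz loci for the surfaces $x_3^2+f=0$. Benoist proves their density by a real version of Green's criterion \cite[\S5]{CHM}, which he checks on one surface containing a determinantal curve. Our families are much smaller and arbitrarily singular at infinity, and no such surface is at hand.

In Section \ref{s1}, we reduce Green's criterion over $\R$ to three conditions: the monodromy is large, the period map has rank at least the geometric genus $p$, and the $(-1)$-eigenspace of complex conjugation on the variable cohomology has dimension $>p$. We use the Ax--Schanuel theorem \cite{BT}, as Eterovi\'c--Scanlon \cite{ES} and Khelifa--Urbanik \cite{KU} did over $\C$. In Section \ref{s2}, we bound the rank of the period map from below by counting nodes. Section \ref{s3} contains the density statements. Its key point is that a perturbation of degree $m$ can create a point of multiplicity $m+1$, which then splits into $\binom{m+1}{2}\geq p$ nodes. Optimality is deduced in Section \ref{s4} from the geometric Zilber--Pink theorem of Baldi--Klingler--Ullmo \cite{BKU}.

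\subsection{Two further applications}
It follows from \cite[Theorem 0.2]{Be1} and Lemma \ref{squares} below that sums of four squares are dense among positive semidefinite polynomials in three variables. We refine this in Section \ref{s5}.

\begin{thm}\label{three}
Let $d\geq 4$ be even. Every positive semidefinite $f\in\R[x_1,x_2,x_3]_{\leq d}$ is a limit of sums of four squares $f+g$ with $\deg g\leq d-2$. If $f$ is outside a proper algebraic subset, one may take $\deg g\leq d-4$. Any given space of perturbations of dimension smaller than $\dim\R[x_1,x_2,x_3]_{\leq d-4}$ fails for almost every $f$.
\end{thm}

We do not claim that $d-2$ is optimal. Finally, Section \ref{s6} replaces the plane by any surface. Real Noether--Lefschetz loci for double covers of arbitrary surfaces were first used in \cite{Be2}, to split Brauer classes.

\begin{thm}\label{surfaces}
Let $L$ be an ample line bundle on a smooth projective geometrically connected surface $W$ over $\R$. For $k\gg0$, the sums of three squares of rational sections of $L^{\otimes k}$ are dense in the cone of sections of $L^{\otimes 2k}$ that are nonnegative on $W(\R)$.
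\end{thm}

\subsection{Conventions}
We set $G=\mathrm{Gal}(\C/\R)=\{1,\sigma\}$, and $\Z(1)$ is the group $\Z$ on which $\sigma$ acts by $-1$. The (co)homology of a variety is that of its complex points, and $H^*_G$ is equivariant cohomology. If $\sigma$ acts linearly on a vector space $T$, its $(-1)$-eigenspace is $T^-$. Real affine spaces are also viewed as varieties over $\R$.

\section{A density criterion over $\R$}\label{s1}

\subsection{Level and Hodge classes}
Let $S$ be a smooth projective geometrically connected surface over $\R$ with $S(\R)=\varnothing$, and let $\omega$ generate $H^1(G,\Z/2)$. We say that a class in $H^2_G(S,\Z(1))$ is \emph{odd} if its reduction modulo $2$ is $\omega^2$. The next lemma is a variant of the facts used in \cite[\S3]{Be1}.

\begin{lem}\label{odd}
The element $-1$ is a sum of two squares in $\R(S)$ if and only if there is an odd class whose image in $H^2(S,\C)$ has type $(1,1)$. If $H_1(S,\Z)=0$, odd classes exist.
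\end{lem}

\begin{proof}
The quaternion algebra $(-1,-1)$ is the image of $\omega^2\in H^2_G(S,\Z/2)=H^2_{\text{\'et}}(S,\mu_2)$ in $\Br(S)\subset\Br(\R(S))$. By the Kummer sequence, it splits if and only if $\omega^2$ is the class of a line bundle modulo $2$. By Krasnov's real Lefschetz theorem \cite[Proposition 2.8]{BW}, the classes of line bundles in $H^2_G(S,\Z(1))$ are exactly those of type $(1,1)$. This proves the first assertion.

The obstruction to lifting $\omega^2$ lies in $H^3_G(S,\Z(1))$. By Poincar\'e duality on the oriented manifold $S(\C)/G$, this group is $H_1(S(\C)/G,\Z(1))$. If $H_1(S,\Z)=0$, it equals $H_1(G,\Z(1))=0$.
\end{proof}

\subsection{Large variations of Hodge structure}\label{large}
Let $\pi:\cS\to B$ be a smooth projective family of surfaces over a smooth connected quasi-projective complex variety. Let $\bT\subset R^2\pi_*\Q$ be a subvariation of Hodge structure polarized by the cup product. We denote by $T$ its fiber, by $p$ its Hodge number $h^{2,0}$, and by $\rho$ the generic rank of the differential of its period map. The form on $T_\R$ has signature $(2p,h^{1,1})$. We say that $\bT$ is \emph{large} if $p\geq1$, $h^{1,1}\geq 1$, and the monodromy group is Zariski dense in $\mathrm O(T)$.

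\begin{lem}\label{deligne}
Assume that $p\geq 1$. Let $R\subset T$ be a spanning set of vectors of square $-2$, which is a single orbit of the group $\Gamma$ generated by the reflections in its elements. If $\Gamma$ is contained in the monodromy group, then $\bT$ is large.
\end{lem}

\begin{proof}
Such a group $\Gamma$ is absolutely irreducible, and is finite or Zariski dense in $\mathrm O(T)$ by \cite[Lemme 4.4.2]{De}. If it were finite, its invariant quadratic forms, which are all proportional, would be definite. But the cup product is indefinite.
\end{proof}

Trivialize $\bT$ on a ball $\Delta\subset B$. For $\lambda\in T_\C$, the analytic set
$$N(\lambda)=\{b\in\Delta\mid \lambda\perp T^{2,0}_b\}$$
is defined by $p$ equations. If $\bT$ is large and $\lambda\neq 0$, then $N(\lambda)\neq\Delta$. Otherwise, by analytic continuation, $T_b^{2,0}$ would be orthogonal to the monodromy orbit of $\lambda$, which spans $T_\C$.

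\begin{lem}\label{AS}
Assume that $\bT$ is large and that $\rho\geq p$. Let $b\in \Delta$ be a Hodge generic point at which the period map has rank $\rho$, and let $\lambda\in T_\R$ be nonzero and of type $(1,1)$ at $b$. Then $N(\lambda)$ has codimension $p$ at $b$.
\end{lem}

\begin{proof}
The case $p=1$ has just been treated. Let $p\geq 2$, so that $\dim T\geq5$ and $\mathrm{SO}(T)$ is almost simple. The compact dual of the period domain is the Grassmannian of isotropic $p$-planes in $T_\C$. As $\lambda^2\neq0$, the planes orthogonal to $\lambda$ form a subvariety of codimension $p$.

Suppose that a component $N$ of $N(\lambda)$ through $b$ has codimension $<p$. The Ax--Schanuel theorem \cite[Theorem 1.1]{BT} says that such an intersection of excess dimension lies in a proper weak Mumford--Tate subvariety. This means that the periods of $N$ lie in a proper subdomain $\mathbf M(\R)h$, where $\mathbf M$ is a normal subgroup of the Mumford--Tate group of a Hodge structure $h$. The latter group contains the Mumford--Tate group at $b$, hence the connected algebraic monodromy group $\mathrm{SO}(T)$ \cite{An}. As the subdomain is proper, $\mathbf M$ does not contain $\mathrm{SO}(T)$, so it consists of scalars. Thus $N$ lies in the fiber of the period map through $b$, which has codimension $\rho\geq p$. This is absurd.
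\end{proof}

\subsection{Density}
We now assume that $\pi$ is defined over $\R$, with geometrically connected fibers, and that $\bT$ is stable under $\sigma$.

\begin{prop}\label{criterion}
Let $b\in B(\R)$ be such that $\cS_b(\R)=\varnothing$. Suppose that:
\begin{enumerate}
\item[(a)] $\bT$ is large and $\rho\geq p$;
\item[(b)] $\dim T_b^->p$;
\item[(c)] $\cS_b$ has an odd class $\beta$ whose component in $T^\perp$ has type $(1,1)$ at all points near $b$.
\end{enumerate}
Then there are points $b'\in B(\R)$ arbitrarily close to $b$ such that $-1$ is a sum of two squares in $\R(\cS_{b'})$.
\end{prop}

\begin{proof}
Let $\Delta$ be a small $G$-stable ball around $b$. By Ehresmann's theorem, $\pi$ is $G$-equivariantly trivial over $\Delta(\R)$. Write $T^-=T_b^-$.

A class of $T_b^{2,0}$ orthogonal to $T^-$ is fixed by the $\C$-linear extension of $\sigma$. It is zero, since this extension exchanges $T_b^{2,0}$ and $T_b^{0,2}$. Hence $T^-_\C\to (T_b^{2,0})^\vee$ is onto, and
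$$E=\{(b',\lambda)\in\Delta\times T_\C^-\mid b'\in N(\lambda)\}$$
is a holomorphic vector bundle on $\Delta$, of rank $\dim T^--p>0$. It is stable under the antiholomorphic involution $(b',\lambda)\mapsto(\sigma b',\bar\lambda)$. Let $E(\R)$ be the fixed locus, and let $\phi:E\to T_\C^-$ be the projection.

By Baire's theorem, some $(b_1,\lambda)\in E(\R)$ satisfies the hypotheses of Lemma \ref{AS}. At this point, the fiber of $\phi$ has dimension $\dim B-p=\dim E-\dim T^-$. So $\phi$ is a submersion outside a proper analytic subset of $E$, and therefore at some point of $E(\R)$. It follows that $\phi(E(\R))$ contains a nonempty open cone $\Omega\subset T^-_\R$.

We conclude as in \cite[\S3.4]{Be1}. The odd classes form the coset $\beta+2H^2_G(\cS_b,\Z(1))$, and $H^2_G(\cS_b,\Z(1))\otimes\Q=H^2(\cS_b,\Q)^-$. Consider those having the same component in $T^\perp$ as $\beta$. Their components in $T$ form a translate of a lattice of $T_\R^-$, which meets $\Omega$. Some odd class therefore has type $(1,1)$ at some $b'\in\Delta(\R)$, and Lemma \ref{odd} applies.
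\end{proof}

\section{Nodes and the rank of the period map}\label{s2}

We work over $\C$, in the setting of \S\ref{large}. Assume that $B$ is Zariski open in an affine space $\overline B$ of equations $\Phi_b$ on a smooth threefold, and that $U_b=\{\Phi_b=0\}$ is an open subset of $\cS_b$, in family over $B$. We say that nodes $q_1,\dots,q_r$ of $U_{b_0}$, where $b_0\in\overline B$, are \emph{independent} if the map $b\mapsto(\Phi_b(q_i))_i$ from $\overline B$ to $\C^r$ is onto.

The following bound allows any other degeneration of $U_{b_0}$, in particular at infinity. Its proof is an instance of the fixed point method from the theory of essential dimension, which is applied to period maps in \cite{BF}.

\begin{prop}\label{nodes}
Assume that $\bT$ is large, and that $U_{b_0}$ has $r$ independent nodes whose vanishing cycles lie in $T$. Then $\rho\geq r-1$. If moreover some $2$-cycle in the smooth locus of $U_{b_0}$ deforms to a nonzero class of $T$, then $\rho\geq r$.
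\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{BBT}, the period map factors through a dominant morphism $\varphi:B\to Y$ to an algebraic variety of dimension $\rho$. Replacing $Y$ by a finite cover and shrinking $B$ and $Y$, we may assume that $Y$ is smooth and that $\varphi$ is a topological fibration with connected fibers. The monodromy along a fiber preserves a polarized Hodge structure, so it is a finite normal subgroup of the monodromy group. It therefore commutes with $\mathrm{SO}(T)$, and lies in $\{\pm1\}$. Hence $\pi_1(B)\to \mathrm O(T)/\{\pm1\}$ factors through $\pi_1(Y)$.

Let $\overline Y\subset\bP^M$ be a smooth compactification with normal crossings boundary. Write $\varphi=[\varphi_0:\dots:\varphi_M]$ with nonzero polynomials $\varphi_i$, and let $e$ be a nonzero polynomial vanishing on $\overline B\setminus B$. For $b$ near $b_0$, let $t_i(b)$ be the critical value of $\Phi_b$ near $q_i$. Its differential at $b_0$ is evaluation at $q_i$, so $t_1,\dots,t_r$ extend to local coordinates $t_1,\dots,t_N$ on $\overline B$, centered at $b_0$.

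For $K\gg0$, define a map $\psi$ from a small polydisc $\mathbb D^N$ to $\overline B$ by
$$t_i=\prod_{j\geq i}y_j^{K^{j-i}}.$$
If $\alpha<\alpha'$ in the lexicographic order and $K\geq|\alpha|$, then $\psi^*t^\alpha$ strictly divides $\psi^*t^{\alpha'}$. So $\psi^*e$ and the $\psi^*\varphi_i$ are monomials times units, and one of the $\psi^*\varphi_i$ divides the others. Thus $\psi$ maps $(\mathbb D^*)^N$ to $B$, and $\varphi\circ\psi$ extends holomorphically to $\mathbb D^N$. We may assume that its image lies in a coordinate polydisc of $\overline Y$, whose intersection with $Y$ has fundamental group $\Z^s$ with $s\leq\rho$.

Let $H\subset \mathrm O(T)$ be the image of $\pi_1((\mathbb D^*)^N)$. By the above, the image of $H$ in $\mathrm O(T)/\{\pm1\}$ is generated by $\rho$ elements. On the other hand, a loop near $b_0$ multiplies the $i$th vanishing cycle, which has square $-2$, by $(-1)^{w_i}$, where $w_i$ is the winding number of $t_i$. Since the exponents of $\psi$ form a unimodular matrix, $H$ surjects onto $\{\pm1\}^r$. Hence $r\leq\rho+1$. Under the additional hypothesis, $H$ fixes a nonzero vector, so $-1\notin H$ and $r\leq\rho$.
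\end{proof}

\section{Sums of three squares}\label{s3}

We apply these results to polynomials. With Section \ref{s5} in mind, we allow $n\in\{2,3\}$ variables in \S\S\ref{families}--\ref{nodal}. We set $V_m=\R[x_1,\dots,x_n]_{\leq m}$.

\subsection{Families of affine surfaces}\label{families}
To a polynomial $F$ we attach the surface $U_F=\{\Phi_F=0\}\subset\mathbb A^3$, where $\Phi_F=x_3^2+F$ if $n=2$ and $\Phi_F=F$ if $n=3$.

\begin{lem}\label{squares}
Let $F$ be positive semidefinite, with $U_F$ integral. Then $F$ is a sum of $n+1$ squares if and only if $-1$ is a sum of two squares in $\R(U_F)$.
\end{lem}

\begin{proof}
For $n=2$, see \cite[Lemma 1.2]{CT}. For $n=3$, we use Knebusch's norm theorem \cite[Theorem 4.2]{Kn}: an irreducible polynomial with leading coefficient $1$ is a similarity factor of an anisotropic form if and only if this form is hyperbolic over the function field of its zero locus. Apply it to the Pfister form $\langle1,1,1,1\rangle$.
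\end{proof}

Fix a real polynomial $f$ and $m\geq2$, and set $\cB=f+V_m$. The variety $\{(F,q)\in\cB\times\mathbb A^n\mid dF(q)=0\}$ is irreducible, of the same dimension as $\cB$. We choose a dense Zariski open subset $\cB^\circ\subset\cB$, defined over $\R$, over which:
\begin{enumerate}
\item this variety is finite and \'etale;
\item the critical values of $F$ are nonzero and pairwise distinct;
\item the $U_F$ have smooth projective compactifications $S_F$ in family, with relative normal crossings boundary.
\end{enumerate}
Condition (2) can be achieved because the differential of the critical value at $q$ is evaluation at $q$.

For $F\in\cB^\circ$, the gradient of $F$ is bounded away from zero at infinity. Otherwise, small linear perturbations of $F$ would have critical points escaping to infinity, contrary to (1). Thus $\Phi_F$ is tame in the sense of Broughton \cite{Br}, and Picard--Lefschetz theory applies to it as to a proper map. The map $\Phi_F:\C^3\to\C$ is a fibration away from its critical values, $U_F$ has the homotopy type of a bouquet of $2$-spheres, and the vanishing cycles generate $H_2(U_F,\Z)$. In particular, $H_1(S_F,\Z)=0$.

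Let $T$ be the image of $H_2(U_F,\Q)$ in $H^2(S_F,\Q)$. It does not depend on the compactification, and $T^\perp$ is spanned by the boundary curves. Some combination of these curves has positive square, so $T$ is polarized by the cup product. We obtain a variation $\bT$ on $\cB^\circ$ as in \S\ref{large}, with $p=h^{2,0}(S_F)$.

\subsection{Monodromy and real structure}

\begin{prop}\label{monodromy}
If $p\geq1$, the restriction of $\bT$ to the line $F+\C$ is large for general $F\in\cB$.
\end{prop}

\begin{proof}
The monodromy group $\Gamma_F$ of this line is generated by the reflections in the vanishing cycles of $\Phi_F$, which span $T$. Each critical point determines one $\Gamma_F$-orbit of vanishing cycles. Call two critical points equivalent if they determine the same orbit. By Lemma \ref{deligne}, we have to show that all are equivalent.

After shrinking $\cB^\circ$, its projection to $\cB/\C$ is a topological fibration onto its image, and the equivalence relation is locally constant. For $q\neq q'$, the conditions $dF(q)=dF(q')=0$ are independent on $V_2$. So the variety of triples $(F,q,q')$ satisfying them is irreducible, and it suffices to find one pair of distinct equivalent critical points.

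As $p\geq1$, some element of $\cB$ has degree $\geq3$. Modifying its $2$-jet at a general point, we obtain an element with a singularity of type $A_2$. A general nearby $F$ has two critical points with vanishing cycles satisfying $\nu\cdot\nu'=\pm1$. The product of the two reflections sends $\nu$ to $\pm\nu'$, so these points are equivalent.
\end{proof}

We shrink $\cB^\circ$ so that Proposition \ref{monodromy} holds for all $F\in\cB^\circ$. Let $V=V_{m'}$ with $0\leq m'\leq m$. For $F\in\cB^\circ$, we denote by $\rho(F+V)$ the generic rank of the period map on $(F+V)\cap\cB^\circ$.

\begin{prop}\label{poly}
Let $F\in\cB^\circ(\R)$ be positive semidefinite and proper on $\R^n$. If $\rho(F+V)\geq p$, then $F$ is a limit of sums of $n+1$ squares belonging to $F+V$.
\end{prop}

\begin{proof}
The minimum $c$ of $\Phi_F$ on $\R^3$ is a critical value, so $c>0$. Thus $U_F$, and hence $S_F$, has no real points. By Lemma \ref{odd}, $S_F$ has an odd class. If $p=0$, this class has type $(1,1)$, and $F$ itself is a sum of $n+1$ squares by Lemmas \ref{odd} and \ref{squares}.

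Let $p\geq1$. We apply Proposition \ref{criterion} to $(F+V)\cap\cB^\circ$. Condition (a) follows from Proposition \ref{monodromy}, and (c) holds because $T^\perp$ is spanned by curves.

Let us check (b). Since critical values are distinct, a critical point with real critical value is real. So $[0,c)$ contains no critical value, and the action of $\sigma$ on the homology of the fibers is constant along this interval. In real Morse coordinates at the minimum, the vanishing cycle $\nu$ along $[0,c]$ is the sphere of purely imaginary solutions of $u_1^2+u_2^2+u_3^2=-\varepsilon$. Conjugation acts on it antipodally, so $\nu\in T^-$. Since $\sigma$ exchanges $T^{2,0}$ and $T^{0,2}$, the space $T^-_\R$ also contains a positive definite subspace of dimension $p$. As $\nu^2=-2$, we get $\dim T^->p$.

The polynomials close to $F$ given by Proposition \ref{criterion} are positive, because their surfaces have no real points. Lemma \ref{squares} concludes.
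\end{proof}

\subsection{Nodal polynomials}\label{nodal}
We say that a complex polynomial $F_0$ is \emph{$r$-nodal for $V$} if $U_{F_0}$ has $r$ nodes that are independent in $F_0+V_\C$ and if, when $r\geq2$, its smooth locus contains a $2$-cycle with nonzero self-intersection. This property is invariant under affine substitutions and multiplication by nonzero scalars.

\begin{lem}\label{stable}
\leavevmode
\begin{enumerate}
\item[(i)] If $F_0$ is $r$-nodal for $V$, then $F+V_\C$ contains an $r$-nodal polynomial for every $F$ of bounded degree close enough to $F_0$.
\item[(ii)] If $F\in\cB^\circ(\C)$ and $F+V_\C$ contains an $r$-nodal polynomial with $r\geq p$, then $\rho(F+V)\geq p$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply the implicit function theorem to the $r$ critical values; the compact cycle persists. In (ii), we may assume that $p\geq1$. If $r=1$, the period map is nonconstant because the monodromy is infinite. If $r\geq2$, use Proposition \ref{nodes}.
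\end{proof}

Suppose that the leading form of $F_0$ has an isolated singularity, and that the singularities of $U_{F_0}$ are $r$ nodes. Then the smooth locus of $U_{F_0}$ is diffeomorphic to the complement of the $r$ vanishing spheres in $U_{F_0+\varepsilon}$. The required cycle therefore exists as soon as the intersection form of $U_{F_0+\varepsilon}$ has rank $>r$.

\subsection{Density}\label{density}
Let now $n=2$ and $d=2\delta\geq6$.

\begin{lem}\label{lines}
The equation $F_0$ of a union of $k\geq2$ lines in general position is $\binom k2$-nodal for $V_{m'}$ whenever $m'\geq k-2$.
\end{lem}

\begin{proof}
The union of the $k-2$ lines avoiding a given node contains all the other nodes, which proves independence. The surface $U_{F_0+\varepsilon}$ is diffeomorphic to the Milnor fiber of $x_1^k+x_2^k+x_3^2$. Its intersection form has rank $(k-1)^2$ if $k$ is odd, and $(k-1)^2-(k-2)$ if $k$ is even. This exceeds $\binom k2$ when $k\geq3$.
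\end{proof}

\begin{lem}\label{genus}
Let $F\in\cB^\circ(\C)$ have degree $\leq d$. Then $p\leq\binom{\delta-1}2$. If moreover $m$ is even and $\deg_{x_2}F\leq m$ in some complex linear coordinates, then $p\leq(\delta-2)(m/2-1)$.
\end{lem}

\begin{proof}
A holomorphic $2$-form on $S_F$ restricts to $(a+a'x_3)\,dx_1\wedge dx_2/x_3$ on $U_F$, with $a,a'\in\C[x_1,x_2]$. It is square integrable, and so are its even and odd parts under $x_3\mapsto-x_3$. Hence $a'=0$ and $\int_{\C^2}|a|^2/|F|<\infty$. This forces $\deg a\leq\delta-3$. Under the second hypothesis, Fubini's theorem also gives $\deg_{x_2}a\leq m/2-2$.
\end{proof}

\begin{lem}\label{taylor}
Let $f\in\C[x_1,x_2]$. Either there is $q\in\C^2$ such that the homogeneous part of degree $m+1$ of $f(q+x)$ is nonzero and squarefree, or $\deg_{x_2}f\leq m$ in suitable linear coordinates.
\end{lem}

\begin{proof}
Set $k=m+1$. We may assume that $\deg f\geq k$, and that the binary form $D^kf(q)$ has a multiple root for all $q$. On a small open set, and after a linear change of coordinates, it has a root $v=(u(q),1)$ of constant multiplicity $e\geq2$, with $u$ holomorphic. Put $w=(1,0)$ and $a_j=D^kf[v^{k-j},w^j]$, so that $a_j=0$ for $j<e$ and $a_e\neq0$. Differentiating $a_{e-2}$ along $w$ and $a_{e-1}$ along $v$ gives
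\begin{align*}
D^{k+1}f[v^{k-e+2},w^{e-1}]+(k-e+2)(\partial_wu)\,a_{e-1}&=0,\\
D^{k+1}f[v^{k-e+2},w^{e-1}]+(k-e+1)(\partial_vu)\,a_{e}&=0.
\end{align*}
Hence $\partial_vu=0$, and the integral curves of $v$ are lines. As $a_0=0$, the restriction of $f$ to each of them has degree $\leq m$. Their directions are therefore roots of the leading form of $f$. So $v$ is constant, and $\partial_v^kf=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $\cB=f+V_m$, and note that $m\geq2$ and $m\geq\delta-2$. We claim that $\cB(\C)$ contains a polynomial that is $r$-nodal for $V_m$, with $r\geq p$.

In the first case of Lemma \ref{taylor}, let $h$ be the squarefree form of degree $m+1$ that it provides. The substitution $F\mapsto\varepsilon^{-m-1}F(q+\varepsilon x)$ transforms $\cB(\C)$ into $h+O(\varepsilon)+V_{m,\C}$. Now $h+V_{m,\C}$ contains the equation of $m+1$ lines in general position. By Lemmas \ref{lines} and \ref{stable} (i), we may take $r=\binom{m+1}2$, which is $\geq p$ by Lemma \ref{genus}.

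In the second case, multiplication by $\varepsilon$ transforms $\cB(\C)$ into $\varepsilon f+V_{m,\C}$, and $V_{m,\C}$ contains the equation of $m$ lines in general position. We may take $r=\binom m2$, while $p\leq m(m/2-1)\leq r$ by Lemma \ref{genus}. This proves the claim.

As $m$ is even, the $g\in V_m$ whose homogenization of degree $m$ is positive definite form a nonempty open cone. Choose such a $g$, arbitrarily small, with $F=f+g\in\cB^\circ$. Then $F$ is positive and proper on $\R^2$. Lemma \ref{stable} (ii) and Proposition \ref{poly} conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (i)]
Take $\cB=V_d$ and $V=V_{\delta-3}$, so that $p=\binom{\delta-1}2$. By Lemma \ref{lines} with $k=\delta-1$ and Lemma \ref{stable}, one has $\rho(F+V)\geq p$ for some $F\in\cB^\circ(\C)$. The differential of the period map is algebraic, so this holds on a dense Zariski open subset. A positive semidefinite polynomial with squarefree leading form is proper on $\R^2$, and Proposition \ref{poly} applies.
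\end{proof}

\section{Optimality}\label{s4}

\subsection{Noether--Lefschetz components}
Here is the obstruction of \cite{CT} in our setting, with $n\in\{2,3\}$.

\begin{lem}\label{necessary}
Let $F$ be a sum of $n+1$ squares such that $U_F(\C)$ is smooth, connected and simply connected. Then $T$ contains a nonzero Hodge class.
\end{lem}

\begin{proof}
Suppose that it does not. Then the boundary curves span $\Pic(S_{F,\C})\otimes\Q$. As $H^1(U_F,\Z)=0$ and $H^2(U_F,\Z)$ is torsion-free, they form a basis of $\Pic(S_{F,\C})$. So $\Pic(S_F)\to\Pic(S_{F,\C})^G$ is onto. By \cite[Lemma 3.2]{Be1}, this means that $-1$ is not a sum of two squares in $\R(S_F)$, contradicting Lemma \ref{squares}.
\end{proof}

In the setting of \S\ref{large}, the components of the sets $N(\lambda)$, for nonzero $\lambda\in T$, extend to countably many irreducible algebraic subvarieties of $B$ \cite{CDK}. We call them \emph{Noether--Lefschetz components}. For surfaces in $\bP^3$, the next statement appears in \cite{BKU2}.

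\begin{prop}\label{ZP}
If $\bT$ is large and $\rho\geq p$, there is a dense Zariski open subset $B'\subset B$ such that all Noether--Lefschetz components meeting $B'$ have codimension $p$.
\end{prop}

\begin{proof}
This is clear if $p=1$. If $p\geq2$, the adjoint generic Mumford--Tate group is simple. In this case, \cite[Theorem 3.1]{BKU} shows that the atypical special subvarieties of positive period dimension are not Zariski dense. Let $B'$ be a dense Zariski open subset avoiding them, on which the period map has constant rank $\rho$.

Let $Z$ be a component of codimension $c<p$ meeting $B'$. It is special, and is locally a union of fibers of the period map. So its image has dimension $\rho-c>0$, and codimension $c$ in the image of $B$. Its Mumford--Tate domain has codimension $\geq p$ in the period domain. Thus $Z$ is atypical, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (ii)]
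By \S\ref{density}, Proposition \ref{ZP} applies to $\cB^\circ\subset V_d$. Since $\dim V<p$, the set $Z+V_\C$ is not Zariski dense for any component $Z$ meeting $B'$. Almost every $f\in P_d$ lies in $B'$ and outside these countably many sets. By Lemma \ref{necessary}, $(f+V)\cap B'$ then does not meet $Q_d$.
\end{proof}

\subsection{Perturbations of binary forms}
Let $n=2$ and $d=2\delta\geq8$. If $\delta$ is even, let $\cH$ be the variety of squarefree binary forms of degree $d$. If $\delta$ is odd, let $\cH$ be the variety of forms $h^2$, with $h$ squarefree of degree $\delta$. We let $B$ be a small enough dense Zariski open subset of $\cH\times V_{\delta-3}$, parametrizing the polynomials $F=H+g$. In particular, we ask that $U_F$ be smooth and that the leading form $g_{\delta-3}$ be squarefree and prime to $H$.

The homogenization $\hat F=H+x_0^{\delta+3}\hat g$ defines a curve $C\subset\bP^2$. It is smooth if $\delta$ is even. If $\delta$ is odd, its singularities are $\delta$ points of type $A_{\delta+2}$ on the line $x_0=0$. We take for $S=S_F$ the minimal resolution of the double plane branched along $C$. Then $K_S=\cO_S(\delta-3)$ and
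$$p=\tbinom{\delta-1}2=\dim V_{\delta-3}.$$

The surface $U_F$ is simply connected, and $\bT$ is large on $B$. If $\delta$ is odd, this follows from Section \ref{s3}, since $\delta-3\geq2$. If $\delta$ is even, a general $\Phi_F$ is, after rescaling, a Morsification of the isolated singularity $x_3^2+H$. Its vanishing cycles then form a single orbit \cite[\S3.2]{AGV}, and Lemma \ref{deligne} applies.

\begin{lem}\label{torelli}
On $B$, one has $\rho\geq p$.
\end{lem}

\begin{proof}
Let $\Theta$ denote tangent sheaves. We first show that
\begin{equation}\label{vanishing}
H^0(S,\Theta_S(\delta-2))=0.
\end{equation}
Away from the singular points of $C$, the direct image of $\Theta_S$ on $\bP^2$ is $\Theta_{\bP^2}(-\delta)\oplus\Theta_{\bP^2}(-\log C)$. One has $H^0(\bP^2,\Theta_{\bP^2}(-2))=0$. Using the Euler field, we are reduced to showing that a derivation $\theta=\sum_{i=0}^2A_i\partial_i$, with $A_i$ homogeneous of degree $\delta-1$ and $\theta(\hat F)=0$, is zero. If $\delta$ is even, this holds because the partial derivatives of $\hat F$ form a regular sequence in degree $d-1$.

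Let $\delta$ be odd. In the equation $2h\,\theta(h)+\theta(x_0^{\delta+3}\hat g)=0$, the first term has degree $\leq\delta-1$ in $x_0$, and the second is divisible by $x_0^{\delta+2}$. So both vanish. The first gives $(A_1,A_2)=c(\partial_2h,-\partial_1h)$ with $c\in\C$. The second gives $(\delta+3)A_0\hat g+x_0\theta(\hat g)=0$. Hence $x_0$ divides $A_0$, and $g_{\delta-3}$ divides $c$ times the Jacobian determinant of $h$ and $g_{\delta-3}$. By Euler's formula, this determinant does not vanish at a simple root of $g_{\delta-3}$ where $h\neq0$. So $c=0$, and then $A_0=0$. This proves (\ref{vanishing}).

We now argue as in \cite{LWP}. Two general linear forms generate an ideal $I\subset\cO_S$ of finite colength, and give exact sequences
$$0\to\Theta_S(j)\to\Theta_S(j+1)^{\oplus2}\to I\otimes\Theta_S(j+2)\to0.$$
By (\ref{vanishing}), $H^1(S,\Theta_S(j))\to H^1(S,\Theta_S(j+1))^{\oplus2}$ is injective for $0\leq j\leq\delta-4$. So no nonzero class of $H^1(S,\Theta_S)$ is killed by all of $H^0(S,K_S)$. By Griffiths' description of the differential of the period map, the Kodaira--Spencer map vanishes along a general local fiber of the period map. The surfaces along this fiber are thus isomorphic. Considering their canonical maps, we see that the forms $\hat F$ lie in one $\mathrm{GL}_3(\C)$-orbit.

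If $\delta$ is even, we get $\rho\geq\dim B-9=p+d-8\geq p$. If $\delta$ is odd, a transformation between two of our forms preserves the line spanned by the singular points, so it is affine. It is linear, since our polynomials have no term of degree $d-1$. The fiber then has dimension $\leq5$, and $\rho\geq p+\delta-4\geq p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Let $B'\subset B$ be given by Proposition \ref{ZP} and Lemma \ref{torelli}. A Noether--Lefschetz component $Z$ meeting $B'$ has dimension $\dim B-p=\dim\cH$. The flow $F\mapsto t^{-d}F(tx)$ fixes $H$, moves every nonzero $g$, and does not change the isomorphism class of $U_F$. It therefore preserves $Z$, and $Z$ does not dominate $\cH$.

Choose a real point $f=H+g_0$ of $B'$ with $H$ outside the images of all these $Z$. This can be done in any nonempty open set of real points. If $\delta$ is even, we ask that $\hat f$ be positive definite. If $\delta$ is odd, we ask that $H=h^2$ with $h$ a product of real linear forms, and that $\hat g_0$ be positive definite. Then $f\in P_d$. By Lemma \ref{necessary}, $f+g\notin Q_d$ for all small $g\in V_{\delta-3}$.

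If $\delta$ is even, then $m-1=\delta-3$ and we are done. If $\delta$ is odd, then $m-1=\delta-2$ is odd. Suppose that $f+g\in P_d$ with $\deg g\leq\delta-2$. On each of the $\delta$ real lines where $h$ vanishes, $g_0+g$ is nonnegative, so its term of degree $\delta-2$ vanishes. The binary form $g_{\delta-2}$ thus has $\delta$ roots, and is zero. Hence $g\in V_{\delta-3}$, and we are done again.
\end{proof}

\section{Sums of four squares in three variables}\label{s5}

Let $n=3$ and $d\geq 4$. Symmetric determinants take the place of unions of lines.

\begin{lem}\label{symmetroid}
The determinant $F_0$ of a general symmetric matrix of size $d-2$ with entries in $V_{1,\C}$ is $\binom{d-1}3$-nodal for $V_{m'}$ whenever $m'\geq d-4$.
\end{lem}

\begin{proof}
Set $e=d-2$. By Bertini's theorem, the closure of $U_{F_0}$ in $\bP^3$ is transverse to the plane at infinity, and its singularities are nodes, located where the matrix has corank $2$. Their ideal $I$ is generated by the submaximal minors, and has a resolution \cite{Jo}
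$$0\to\cO(-e-1)^{\binom e2}\to\cO(-e)^{e^2-1}\to\cO(-e+1)^{\binom{e+1}2}\to I\to0.$$
So $I(e-2)$ has no cohomology, and evaluation at the nodes is bijective on $V_{d-4,\C}$. There are thus $\binom{d-1}3$ nodes, and they are independent. The intersection form of $U_{F_0+\varepsilon}$ has rank $(e-1)(e^2-3e+3)$, the primitive second Betti number of a smooth surface of degree $e$. This exceeds $\binom{e+1}3$ when $e\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
By adjunction, a resolution of a surface of degree $\leq d$ in $\bP^3$ has $p\leq\binom{d-1}3$, with equality for smooth surfaces of degree $d$.

Take first $\cB=f+V_{d-2}$. Since $\varepsilon\cB(\C)=F_0+\varepsilon f+V_{d-2,\C}$, Lemmas \ref{symmetroid} and \ref{stable} show that the period map on $\cB^\circ$ has generic rank $\geq p$. As $d-2$ is even, $f$ is a limit of positive proper elements of $\cB^\circ(\R)$, and Proposition \ref{poly} gives the first assertion.

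Take next $\cB=V_d$. The same lemmas give $\rho(F+V_{d-4})\geq p$ for some $F$, hence for general $F$. A positive semidefinite polynomial whose leading form defines a smooth curve is proper, so Proposition \ref{poly} gives the second assertion. The last one follows from Proposition \ref{ZP} and Lemma \ref{necessary}, exactly as Theorem \ref{general} (ii) did.
\end{proof}

\section{Arbitrary real surfaces}\label{s6}

Let $W$ and $L$ be as in Theorem \ref{surfaces}, and set $M=L^{\otimes k}$ with $k\gg0$. Let $B\subset H^0(W,M^{\otimes2})$ be the locus of sections $F$ with smooth zero divisor. The equation $z^2+F=0$ in the total space of $M$ defines a double cover $S_F\to W$. We let $T\subset H^2(S_F,\Q)$ be the anti-invariant part for the covering involution. Then $T^\perp=H^2(W,\Q)$, and
$$p=h^0(W,K_W\otimes M)=k^2L^2/2+O(k).$$

\begin{lem}\label{Wlarge}
The variation $\bT$ is large and $\rho\geq p$. If $F\in B(\R)$ is positive on $W(\R)$, then $\dim T^->p$ at $F$.
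\end{lem}

\begin{proof}
The complement of $B$ is an irreducible hypersurface, whose general point defines a curve with one node. So $\pi_1(B)$ is generated by conjugate loops around it. The monodromy group is therefore generated by the reflections in one orbit of vanishing cycles, which lie in $T$. A class of $T$ orthogonal to all of them is monodromy invariant. It is zero, since the loop $(e^{i\theta}F)_{\theta\in[0,2\pi]}$ acts as the covering involution. Thus they span $T$, and Lemma \ref{deligne} applies.

For general $s_1,s_2\in H^0(W_\C,M)$, the surface $z^2+s_1s_2=0$ has $k^2L^2$ nodes, lying over the subscheme with ideal $I=(s_1,s_2)$. The Koszul complex and the vanishing of $H^1(W,M)$ give $h^1(I\otimes M^{\otimes2})\leq h^2(\cO_W)$. So some $r\geq k^2L^2-h^2(\cO_W)$ of these nodes are independent. Proposition \ref{nodes} yields $\rho\geq r-1\geq p$. The vanishing cycles also show that $h^{1,1}(T)\geq r$.

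The complement of the branch curve is affine, so the anti-invariant cohomology of $S_F$ is concentrated in degree $2$. If $F$ is positive, $S_F(\R)=\varnothing$. The Lefschetz formula for $S_F$ and $W$ then shows that $\sigma$ has trace $-\chi(W(\R))$ on $T$. Hence $2\dim T^-=2p+h^{1,1}(T)+\chi(W(\R))>2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The sections that are positive on $W(\R)$ form an open convex cone, dense in the cone of nonnegative sections. A positive section outside $B$ is singular at two distinct conjugate points, which is a condition of codimension $\geq2$. As in \cite[\S3.3]{Be1}, the set $B^+$ of positive sections in $B(\R)$ is therefore connected, and dense in these cones.

By Bertini's theorem, $B^+$ contains $F_0=s_0^2+s_1^2+s_2^2$ for general real sections $s_i$ of $M$. Since $-1$ is a sum of two squares in $\R(S_{F_0})$ \cite[Lemma 1.2]{CT}, Lemma \ref{odd} gives an odd class of type $(1,1)$ on $S_{F_0}$. Transport it along a path in $B^+$ to any $F\in B^+$. It remains odd, and its component in $T^\perp=H^2(W,\Q)$ does not change. So condition (c) of Proposition \ref{criterion} holds at $F$, and Lemma \ref{Wlarge} gives (a) and (b). Thus $F$ is a limit of sections $F'$ such that $-1$ is a sum of two squares in $\R(S_{F'})$. By \cite[Lemma 1.2]{CT} again, these sections are sums of three squares.
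\end{proof}

\begin{thebibliography}{BKU2}

\bibitem[An]{An} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps II}, Birkh\"auser, 1988.

\bibitem[BBT]{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. 232 (2023).

\bibitem[BT]{BT} B. Bakker and J. Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem[BKU]{BKU} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024).

\bibitem[BKU2]{BKU2} G. Baldi, B. Klingler and E. Ullmo, \emph{Non-density of the exceptional components of the Noether--Lefschetz locus}, arXiv:2312.11246.

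\bibitem[Be1]{Be1} O. Benoist, \emph{Sums of three squares and Noether--Lefschetz loci}, Compositio Math. 154 (2018).

\bibitem[Be2]{Be2} O. Benoist, \emph{The period-index problem for real surfaces}, Publ. Math. IH\'ES 130 (2019).

\bibitem[BW]{BW} O. Benoist and O. Wittenberg, \emph{On the integral Hodge conjecture for real varieties, I}, Invent. Math. 222 (2020).

\bibitem[BF]{BF} P. Brosnan and N. Fakhruddin, \emph{Fixed points, local monodromy, and incompressibility of congruence covers}, arXiv:2007.01752.

\bibitem[Br]{Br} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988).

\bibitem[CEP]{CEP} J. W. S. Cassels, W. J. Ellison and A. Pfister, \emph{On sums of squares and on elliptic curves over function fields}, J. Number Theory 3 (1971).

\bibitem[CDK]{CDK} E. Cattani, P. Deligne and A. Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

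\bibitem[CHM]{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{General components of the Noether--Lefschetz locus and their density in the space of all surfaces}, Math. Ann. 282 (1988).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{The Noether--Lefschetz theorem and sums of $4$ squares in the rational function field $\R(x,y)$}, Compositio Math. 86 (1993).

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[ES]{ES} S. Eterovi\'c and T. Scanlon, \emph{Likely intersections}, arXiv:2211.10592.

\bibitem[Jo]{Jo} T. J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. 53 (1978).

\bibitem[KU]{KU} N. Khelifa and D. Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

\bibitem[Kn]{Kn} M. Knebusch, \emph{Specialization of quadratic and symmetric bilinear forms, and a norm theorem}, Acta Arith. 24 (1973).

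\bibitem[LWP]{LWP} D. Lieberman, R. Wilsker and C. Peters, \emph{A theorem of local-Torelli type}, Math. Ann. 231 (1977).

\end{thebibliography}

\end{document}
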